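\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\centerline{\bf\Large THE COMPLEX MONGE-AMP\`ERE EQUATION}
\smallskip
\centerline{\bf\Large FOR STATIONARY MEASURES}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} \ We consider a strongly irreducible and proximal random walk on a complex projective space or a flag variety, whose stationary measure has Zariski dense support. We show that this measure vanishes on pluripolar sets if the walk has a first moment. If the walk has an exponential moment, it is the Monge-Amp\`ere measure of a H\"older continuous potential. The same holds for self-affine measures. As an application, we extend the regularity theorem of Guivarc'h from hyperplanes to hypersurfaces of all degrees, with constants independent of the degree.

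{\footnotesize\tableofcontents}

\section{Introduction}

Since Yau's theorem \cite{Y}, much work has gone into solving the complex Monge-Amp\`ere equation
\begin{equation}\label{ma}
(\omega+\ddbar\varphi)^n=\nu
\end{equation}
on a compact K\"ahler manifold $(X,\omega)$ when the measure $\nu$ is singular. We normalize $\int_X\omega^n=\nu(X)=1$. Guedj and Zeriahi \cite{GZ1} show that (\ref{ma}) has a solution of full Monge-Amp\`ere mass exactly when $\nu$ vanishes on pluripolar sets. Ko\l odziej \cite{Ko} obtains a H\"older continuous solution when $\nu$ has an $L^p$ density with $p>1$. The problem of describing all measures with a H\"older continuous solution is studied in \cite{DDGHKZ} and discussed in \cite{DGZ}. Dinh and Nguyen \cite{DN} give a necessary and sufficient condition, which has to be tested against all quasi-plurisubharmonic functions. Two geometric sufficient conditions are known. One is the bound $\nu(B(x,r))\leq Cr^{2n-2+\epsilon}$ \cite{H}, and the other is that $\nu$ is a smooth measure on a generic real submanifold \cite{V}.

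Products of random matrices give natural measures which in general satisfy neither condition. Let $\mu$ be a probability measure on $SL_{n+1}(\C)$. A probability measure $\nu$ on $\mathbf{CP}^n$ is stationary if
$$\nu=\int g_*\nu\,d\mu(g).$$
Its support can be a Cantor set of arbitrarily small Hausdorff dimension. Under standard assumptions, Guivarc'h \cite{G} proves that the $\epsilon$-neighborhood of any hyperplane has $\nu$-measure at most $C\epsilon^\alpha$. For $n=1$ this says that $\nu$ has a H\"older continuous potential. The potential theory of that case is developed further by Dinh, Kaufmann and Wu \cite{DKW}.

For $n\geq2$ one can pass to symmetric powers and treat hypersurfaces of a fixed degree (cf. \cite{A}, \cite{BQ}, and \cite{KLW} for self-similar measures). The constants then depend on the degree, and such estimates say nothing about pluripolar sets. To our knowledge, it has remained open whether (\ref{ma}) is solvable for stationary measures in higher dimensions, even when $\mu$ has finite support. The goal of this paper is to answer this question.

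We work on flag varieties. Let $G$ be a connected complex semisimple group and $V$ a nontrivial irreducible representation of $G$. Let $X\subset\mathbf{P}(V)$ be the orbit of the highest weight line, and $n=\dim X$. The basic example is $G=SL_{n+1}(\C)$, $V=\C^{n+1}$ and $X=\mathbf{CP}^n$. Let $\mu$ be a probability measure on $G$ and $\Gamma$ the semigroup generated by its support. We assume throughout that $\Gamma$ is strongly irreducible and proximal on $V$ (see Section \ref{2.2}). Then there is a unique stationary measure $\nu$ on $X$. If its support is not Zariski dense in $X$, then $\nu$ is carried by a pluripolar set. Our first theorem shows that this is the only obstruction.

\bigskip
\noindent{\bf Theorem A.1~} {\it Suppose that $\int\log\|g\|\,d\mu(g)<\infty$ and that the support of $\nu$ is Zariski dense in $X$. Then $\nu$ vanishes on every pluripolar subset of $X$.}
\bigskip

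With a stronger moment condition, we obtain a regular solution.

\bigskip
\noindent{\bf Theorem A.2~} {\it Suppose that $\int\|g\|^\tau d\mu(g)<\infty$ for some $\tau>0$ and that the support of $\nu$ is Zariski dense in $X$. Then for every K\"ahler form $\omega$ on $X$ of unit volume, equation (\ref{ma}) has a H\"older continuous $\omega$-plurisubharmonic solution.}
\bigskip

For example, Theorem A.2 applies on $\mathbf{CP}^n$ to every finitely supported $\mu$ which generates a Zariski dense subsemigroup of $SL_{n+1}(\mathbf{R})$. Proximality in this case is due to Goldsheid and Margulis \cite{GM}. No discreteness, separation or dimension assumption is needed.

Theorem A.2 has the following consequence. For a homogeneous polynomial $P$ of degree $q$ on $V$, we write $|P|([v])=|P(v)|/\|v\|^q$.

\bigskip
\noindent{\bf Corollary A.3~} {\it Under the assumptions of Theorem A.2, there exist $C,\alpha>0$ such that
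$$\nu\left\{\,|P|\leq\epsilon^{q}\max_X|P|\,\right\}\leq C\epsilon^\alpha$$
for all $\epsilon>0$, all $q\geq1$ and all homogeneous polynomials $P$ of degree $q$ which do not vanish identically on $X$.}
\bigskip

The case $q=1$ is the theorem of Guivarc'h, which is not used in our proof.

Our next result concerns self-affine measures. Let $\mu$ be a probability measure on the invertible affine maps $z\mapsto Lz+b$ of $\C^n$, and set $D=1+\|b\|+\|L\|+\|L^{-1}\|$. If $\log D$ is integrable and the top Lyapunov exponent of the linear parts is negative, there is a unique stationary measure $\nu$ on $\C^n$ \cite{BP}. This includes the self-affine measures of all finite systems of invertible affine contractions.

\bigskip
\noindent{\bf Theorem B.1~} {\it For such a measure $\nu$, either $\nu$ is carried by an algebraic hypersurface, or $\nu$ vanishes on every pluripolar set. In the second case, if $D^\tau$ is integrable for some $\tau>0$, then (\ref{ma}) has a H\"older continuous solution on $\mathbf{CP}^n$.}
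\bigskip

In particular, a self-affine set in $\C^n$ is pluripolar if and only if it lies in an algebraic hypersurface.

The difficulty in all these statements is that a long random product maps a ball onto a very eccentric ellipsoid. We measure a plurisubharmonic function $w$ on $\C^n$ by a weighted supremum $N(w)$ of its logarithmic growth rates. Our main estimate says that composition with a long random product decreases $N(w)$ with high probability, uniformly in $w$. The eccentricity is absorbed by convexity in the logarithm of the radius. If the estimate failed, a limiting function would have positive Lelong numbers on a set of positive measure, and this is ruled out by Siu's theorem.

Several ingredients have earlier models. The iteration of a doubling index is used by Logunov and Malinnikova \cite{LM} for elliptic equations. Inequalities which contract a function on average along a random walk are used by Eskin and Margulis \cite{EM}. Compactness arguments with Lelong numbers are familiar from the equidistribution of currents (cf. \cite{DS}). The principle that analytic self-affine objects are algebraic appears in the work of Feng and K\"aenm\"aki \cite{FK}.

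The paper is arranged as follows. Section \ref{2} collects the results we quote. In Section \ref{3} we prove the main estimate for random affine maps of a graded nilpotent group. In Section \ref{4} we deduce the regularity of the stationary measures of such maps. The theorems above are proved in Section \ref{5}, and Section \ref{6} contains examples and conjectures.

\section{Preliminaries}\label{2}

\subsection{Monge-Amp\`ere measures}\label{2.1}

All plurisubharmonic (psh) functions are assumed not to be identically $-\infty$. Part (1) of the following theorem is proved in \cite{DN} and part (2) in \cite{DNS}.

\begin{theorem}\label{dn}
Let $(X,\omega)$ be a compact K\"ahler manifold of unit volume and $\nu$ a probability measure on $X$.
\begin{enumerate}
\item Suppose that every $\omega$-psh function is $\nu$-integrable. Suppose also that on every $L^1$-bounded set of $\omega$-psh functions, the functional $u\mapsto\int u\,d\nu$ is H\"older continuous for the $L^1(X,\omega^n)$ distance. Then (\ref{ma}) has a H\"older continuous $\omega$-psh solution.
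\item If (\ref{ma}) has a H\"older continuous $\omega$-psh solution, then there exist $C,\alpha>0$ such that $\int e^{-\alpha u}d\nu\leq C$ for all $\omega$-psh functions $u$ with $\sup_Xu=0$.
\end{enumerate}
\end{theorem}

We also use two classical facts on $\C^n$. For a psh function $w$ and $c>0$, the points where the Lelong number of $w$ is at least $c$ form a proper closed analytic subset \cite{Si}. Every pluripolar set is contained in $\{w=-\infty\}$ for some psh function $w\leq\log(1+\|z\|)+C$ (see \cite[Chapter 5]{Kl}).

\subsection{Products of random matrices}\label{2.2}

A subsemigroup $\Gamma\subset GL(V)$ is strongly irreducible if it preserves no finite union of proper nonzero subspaces. It is proximal if it contains an element with a simple eigenvalue whose modulus exceeds that of all the others. Let $g_1,g_2,\dots$ be independent with law $\mu$, and let $S_m=g_1\cdots g_m$. The following theorem is due to Furstenberg and to Guivarc'h and Raugi (see \cite[Chapter III]{BL} and \cite[Chapters 4 and 10]{BQ}).

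\begin{theorem}\label{rmp}
Suppose that the support of $\mu$ generates a strongly irreducible and proximal subsemigroup of $SL(V)$, and that $\int\log\|g\|\,d\mu<\infty$. Then there is a unique stationary measure on $\mathbf{P}(V)$, and it vanishes on hyperplanes. Furthermore, there exist $\gamma_1>\gamma_2$ such that
$$\frac1m\log\|f\circ S_m\|\rightarrow\gamma_1,\qquad\frac1m\log\|\wedge^2S_m\|\rightarrow\gamma_1+\gamma_2$$
in $L^1$, uniformly over unit covectors $f\in V^*$.
\end{theorem}

\subsection{Graded groups}\label{2.3}

Let $U$ be a simply connected complex nilpotent Lie group whose Lie algebra has a grading $\oplus_{j=1}^dU_j$. We identify $U$ with its Lie algebra $\C^n$ by the exponential map. Then Lebesgue measure is a Haar measure and $z^{-1}=-z$. For $t\in\C^*$, the dilation $\delta_t$ is the automorphism which multiplies $U_j$ by $t^j$. For projective spaces and self-affine measures one only needs $U=(\C^n,+)$ with $d=1$.

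We fix a Hermitian norm for which the $U_j$ are orthogonal. Let $B_1$ be its closed unit ball, and set
$$B_r=\delta_rB_1,\qquad |z|=\inf\{r>0~|~z\in B_r\}.$$
After rescaling the Hermitian norm, we have $|z\cdot z'|\leq|z|+|z'|$ by \cite{HS}. Thus $|z^{-1}\cdot z'|$ is a left invariant distance. For $|b|\leq R$ and $r\leq1$, the ball $bB_r$ contains the Euclidean ball with center $b$ and radius $c_Rr^d$.

A graded affine map is a map $\phi(z)=b\cdot Lz$, where $b\in U$ and $L$ is a holomorphic automorphism of $U$ commuting with the dilations. We write
$$\lambda=\max_{B_1}|Lz|,\qquad\lambda^-=\max_{B_1}|L^{-1}z|,\qquad D(\phi)=1+|b|+\lambda+\lambda^-.$$
Then $\lambda\lambda^-\geq1$ and $D(\phi\circ\phi')\leq D(\phi)D(\phi')$. We also have
\begin{equation}\label{sandwich}
bB_{r/\lambda^-}\subset\phi(B_r)\subset bB_{\lambda r},\qquad\lambda\leq\max(\|L\|,\|L\|^{1/d}).
\end{equation}

\section{Plurisubharmonic functions under random contractions}\label{3}

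\subsection{Growth rates}\label{3.1}

For a psh function $w$ on $U$, a point $b\in U$ and $t\in\mathbf{R}$, let
$$M_{w,b}(t)=\sup_{bB_{e^t}}w,\qquad M_w=M_{w,0}.$$
The function $\zeta\mapsto\sup_{z\in B_1}w(b\cdot\delta_{e^\zeta}z)$ is subharmonic on $\C$ and depends only on $\mathrm{Re}\,\zeta$. Hence $M_{w,b}$ is finite, convex and nondecreasing. We denote its right derivative by $M'_{w,b}$. For $\kappa\in(0,1]$, we define
$$N_\kappa(w)=\sup_{t\geq0}e^{-\kappa t}M_w'(t).$$
If $w$ has logarithmic growth, then $M_w'$ is bounded and $N_\kappa(w)<\infty$. If $N_\kappa(w)=0$, then $w$ is bounded above and hence constant.

Let $\mathcal F$ be the set of psh functions with $M_w(0)=0$ and $M_w(t)\leq e^t$ for all $t\geq0$. Every sequence in $\mathcal F$ has a subsequence converging in $L^1_{loc}$ to a psh function. If $0<N_\kappa(w)<\infty$, then $(w-M_w(0))/N_\kappa(w)\in\mathcal F$. So the mean value $I(w)$ of $w$ on $B_1$ satisfies
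\begin{equation}\label{mean}
0\leq M_w(0)-I(w)\leq CN_\kappa(w).
\end{equation}

\begin{lemma}\label{slope}
For all $b\in U$ and $t\in\mathbf{R}$, we have $M'_{w,b}(t)\leq14\,(1+|b|+e^t)^\kappa N_\kappa(w)$.
\end{lemma}

\begin{proof}
Let $R=1+|b|+e^t$. Then $B_R\subset bB_{2R}$ and $bB_{2eR}\subset B_{7R}$. By convexity,
$$M'_{w,b}(t)\leq M_{w,b}(\log2eR)-M_{w,b}(\log2R)\leq M_w(\log7R)-M_w(\log R)\leq(\log7)(7R)^\kappa N_\kappa(w).\qedhere$$
\end{proof}

\begin{lemma}\label{det}
Let $\phi$ be a graded affine map and $D=D(\phi)$. Then for all $T>0$ and $t\geq0$,
\begin{equation}\label{det1}
M'_{w\circ\phi}(t)\leq14\left(1+\frac{\log(\lambda\lambda^-)}{T}\right)\left(1+|b|+\lambda e^{t+T}\right)^\kappa N_\kappa(w).
\end{equation}
Furthermore,
\begin{equation}\label{det2}
|M_{w\circ\phi}(0)-M_w(0)|\leq56\,D^\kappa(\log D)\,N_\kappa(w).
\end{equation}
\end{lemma}

\begin{proof}
By convexity and (\ref{sandwich}),
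\begin{align*}
T\,M'_{w\circ\phi}(t)&\leq M_{w\circ\phi}(t+T)-M_{w\circ\phi}(t)\\
&\leq M_{w,b}(t+T+\log\lambda)-M_{w,b}(t-\log\lambda^-)\\
&\leq\left(T+\log(\lambda\lambda^-)\right)M'_{w,b}(t+T+\log\lambda).
\end{align*}
Lemma \ref{slope} now gives (\ref{det1}).

Since $\phi(B_1)\subset B_D$, we have $M_{w\circ\phi}(0)\leq M_w(0)+D^\kappa(\log D)N_\kappa(w)$. On the other hand, $bB_{1/D}\subset\phi(B_1)$ and $B_1\subset bB_D$. By Lemma \ref{slope},
$$M_{w\circ\phi}(0)\geq M_{w,b}(-\log D)\geq M_{w,b}(\log D)-28(2D)^\kappa(\log D)N_\kappa(w),$$
and $M_{w,b}(\log D)\geq M_w(0)$. This proves (\ref{det2}).
\end{proof}

\subsection{Contracting systems}\label{3.2}

Let $\Sigma$ be a compact metric space, and let $g_1,g_2,\dots$ be independent random variables with a common law $\mu$. Suppose that to each pair $(\sigma,g)$ there are measurably assigned a new state $\sigma g\in\Sigma$ and a graded affine map $\phi(\sigma,g)$ of $U$. Starting from $\sigma_0=\sigma$, we set
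$$\sigma_m=\sigma_{m-1}g_m,\qquad\phi_m=\phi(\sigma_0,g_1)\circ\cdots\circ\phi(\sigma_{m-1},g_m).$$
We write $b_m,L_m,\lambda_m,\lambda_m^-$ for the data of $\phi_m$, and $\Prob_\sigma$, $\E_\sigma$ for probability and expectation. The following conditions are assumed in Sections \ref{3} and \ref{4}.

\medskip
\noindent{\bf Condition A.} There is a $\mu$-integrable function $\Delta$ with $\log D(\phi(\sigma,g))\leq\Delta(g)$ for all $\sigma$ and $g$.

\medskip
\noindent{\bf Condition B.} There exists $a>0$ such that $\sup_\sigma\Prob_\sigma(\lambda_m>e^{-2am})\rightarrow0$ as $m\rightarrow\infty$.

\medskip
\noindent{\bf Condition C.} There is a weakly continuous family $\{\nu_\sigma\}_{\sigma\in\Sigma}$ of probability measures on $U$ with
$$\nu_\sigma=\int\phi(\sigma,g)_*\nu_{\sigma g}\,d\mu(g),$$
and no $\nu_\sigma$ is carried by the zero set of a nonzero polynomial.

\medskip
The family $\{\nu_\sigma\}$ is tight because $\Sigma$ is compact. Let
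$$\overline\Delta_m=\frac1m\sum_{i=1}^m\Delta(g_i),\qquad A=1+\int\Delta\,d\mu.$$
Then $\log D(\phi_m)\leq m\overline\Delta_m$. By the law of large numbers, $\sup_\sigma\Prob_\sigma(\lambda_m^->e^{Am})\rightarrow0$.

\begin{lemma}\label{limit}
For each $\sigma$, there is a random point $\xi\in U$ whose conditional law given $g_1,\dots,g_m$ is $(\phi_m)_*\nu_{\sigma_m}$ for every $m\geq0$. Furthermore, $|b_m^{-1}\cdot\xi|\rightarrow0$ in probability, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
By Condition C, the measures $(\phi_m)_*\nu_{\sigma_m}$ form a martingale. Testing against a countable dense set of compactly supported continuous functions, we see that they converge almost surely to a measure $\nu_\infty$. Its conditional expectations are $(\phi_m)_*\nu_{\sigma_m}$, so it has mass one almost surely.

Along a subsequence, $\lambda_m\rightarrow0$ almost surely. By tightness, $(\phi_m)_*\nu_{\sigma_m}$ then concentrates on balls with center $b_m$ and radius tending to zero. Hence $\nu_\infty$ is a Dirac mass, and we let $\xi$ be its atom.

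Finally, $\phi_m^{-1}(\xi)$ has conditional law $\nu_{\sigma_m}$, and $|b_m^{-1}\cdot\xi|\leq\lambda_m|\phi_m^{-1}(\xi)|$. The last claim follows from tightness and Condition B.
\end{proof}

Lemma \ref{limit} has two consequences. For every $\epsilon>0$ there exists $R$ such that $\Prob_\sigma(|b_m|>R)\leq\epsilon$ for all $\sigma$ and all large $m$. Also, if $m_j\rightarrow\infty$ and $\sigma^j\rightarrow\sigma$, then the law of $b_{m_j}$ under $\Prob_{\sigma^j}$ converges weakly to $\nu_\sigma$.

\subsection{Analytic sets and Lelong numbers}\label{3.3}

We first pass from algebraic sets to analytic sets.

\begin{lemma}\label{analytic}
Every $\nu_\sigma$ vanishes on every proper closed analytic subset of $U$.
\end{lemma}

\begin{proof}
Such a subset lies in $Z=\{F=0\}$ for a nonzero entire function $F$. Suppose that $\nu_\sigma(Z)>0$. By Lemma \ref{limit} and the martingale convergence theorem, $\nu_{\sigma_m}(\phi_m^{-1}Z)\rightarrow1$ almost surely on the event $\{\xi\in Z\}$, which has positive probability. So we can fix one realization and a sequence $m\rightarrow\infty$ along which
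$$\nu_{\sigma_m}(\phi_m^{-1}Z)\rightarrow1,\qquad\lambda_m\leq e^{-2am},\qquad\lambda^-_m\leq e^{Am},\qquad|b_m|\leq R,\qquad\sigma_m\rightarrow\sigma_\infty$$
for some $R$ and some $\sigma_\infty\in\Sigma$.

Let $w=\log|F|$. For $|b|\leq R$, we have $M_{w,b}(\log(R+1))\geq M_w(0)$ and $M_{w,b}(1+\log(R+1))\leq C$. By convexity, $M_{w,b}(t)\geq-C(1+|t|)$ for $t\leq0$. Together with (\ref{sandwich}), this gives
$$M_{w\circ\phi_m}(0)\geq-Cm,\qquad M_{w\circ\phi_m}(am)\leq C.$$
Using convexity again, we find $C'$ independent of $m$ such that
$$M_{w\circ\phi_m}(t)-M_{w\circ\phi_m}(0)\leq C't\qquad\text{for }0\leq t\leq am.$$
Therefore a subsequence of the entire functions $F\circ\phi_m/\sup_{B_1}|F\circ\phi_m|$ converges locally uniformly to a function $p$ with $\sup_{B_1}|p|=1$ and $\sup_{B_r}|p|\leq r^{C'}$ for $r\geq1$. Thus $p$ is a nonzero polynomial.

For any $\eta>0$ and any compact set $Q$, we have $Q\cap\phi_m^{-1}Z\subset\{|p|\leq\eta\}$ for large $m$ in this subsequence. By tightness and weak convergence, $\nu_{\sigma_\infty}\{|p|\leq\eta\}=1$. Letting $\eta\rightarrow0$, we contradict Condition C.
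\end{proof}

The next lemma says that, uniformly over $\mathcal F$, a psh function does not decrease at a logarithmic rate toward a typical point.

\begin{lemma}\label{lelong}
For all $R,\eta>0$,
$$\lim_{m\rightarrow\infty}\ \sup_{\sigma\in\Sigma,\ w\in\mathcal F}\Prob_\sigma\left(|b_m|\leq R,\ M_{w,b_m}(-Am)\leq-\eta m\right)=0.$$
\end{lemma}

\begin{proof}
Otherwise there are $m_j\rightarrow\infty$, $\sigma^j\rightarrow\sigma$ and $w_j\in\mathcal F$ for which the probability is at least some $\beta>0$. We may assume that $w_j$ converges in $L^1_{loc}$ to a psh function $w$.

Fix an integer $s\geq1$, and let $c_s=R+1-\eta s/A$. For $|b|\leq R$ we have $M_{w_j,b}(0)\leq R+1$. If also $M_{w_j,b}(-Am_j)\leq-\eta m_j$ and $Am_j\geq s$, then convexity gives $M_{w_j,b}(-s)\leq c_s$. So for large $j$, with probability at least $\beta$, the point $b_{m_j}$ lies in
$$E_{j,s}=\{b\in B_R~|~w_j\leq c_s\text{ on }bB_{e^{-s}}\}.$$
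As $j\rightarrow\infty$, every limit of points of $E_{j,s}$ belongs to the compact set
$$E_s=\{b\in B_R~|~w\leq c_s\text{ on the interior of }bB_{e^{-s}}\}.$$
Indeed, the inequality for $w$ holds almost everywhere in the interior, and hence everywhere there. Thus every neighborhood of $E_s$ contains $E_{j,s}$ for large $j$. The laws of $b_{m_j}$ converge to $\nu_\sigma$, so $\nu_\sigma(E_s)\geq\beta$.

It follows that the set of points lying in infinitely many $E_s$ has measure at least $\beta$. Let $b$ be such a point. For infinitely many $s$, we have $w\leq c_s$ on the open Euclidean ball with center $b$ and radius $c_Re^{-ds}$. So the Lelong number of $w$ at $b$ is at least $\eta/(dA)$. By Siu's theorem, these points lie in a proper analytic subset of $U$. This contradicts Lemma \ref{analytic}.
\end{proof}

\subsection{The contraction estimate}\label{3.4}

The following proposition is the main estimate of the paper.

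\begin{proposition}\label{main}
For every $\epsilon\in(0,1)$, there exist $J>0$ and $m_0\geq J$ with the following property. Let $m\geq m_0$ and $\kappa=J/m$. Then for all $\sigma\in\Sigma$ and all psh functions $w$ with $N_\kappa(w)<\infty$,
$$\Prob_\sigma\left(N_\kappa(w\circ\phi_m)>\epsilon N_\kappa(w)\right)\leq\epsilon.$$
\end{proposition}

\begin{proof}
We may assume that $N_\kappa(w)=1$ and $M_w(0)=0$, so that $w\in\mathcal F$. Choose $J$ such that
$$42(1+A/a)e^{-aJ}\leq\epsilon.$$
By Section \ref{3.2} and Lemma \ref{lelong}, there exists $R$ such that for all large $m$, uniformly in $\sigma$ and $w$, the following hold with probability at least $1-\epsilon$:
$$|b_m|\leq R,\qquad\lambda_m\leq e^{-2am},\qquad\lambda_m^-\leq e^{Am},\qquad M_{w,b_m}(-Am)\geq-\frac{a\epsilon m}{2}.$$
We work on this event. We take $m$ so large that $(1+R)^\kappa\leq2$ and $R+1\leq a\epsilon m/2$.

First let $t\geq am$. We apply (\ref{det1}) with $T=am$ and use $(x+y)^\kappa\leq x^\kappa+y^\kappa$. This gives
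$$e^{-\kappa t}M'_{w\circ\phi_m}(t)\leq14\left(1+\frac Aa\right)e^{-\kappa t}\left((1+R)^\kappa+e^{\kappa(t-am)}\right)\leq42\left(1+\frac Aa\right)e^{-aJ}\leq\epsilon.$$

Now let $0\leq t\leq am$. By (\ref{sandwich}), we have $\phi_m(B_{e^{2am}})\subset B_{R+1}$ and $\phi_m(B_{e^{am}})\supset b_mB_{e^{-Am}}$. By convexity,
$$M'_{w\circ\phi_m}(t)\leq\frac{M_{w\circ\phi_m}(2am)-M_{w\circ\phi_m}(am)}{am}\leq\frac{R+1-M_{w,b_m}(-Am)}{am}\leq\epsilon.$$
Hence $N_\kappa(w\circ\phi_m)\leq\epsilon$ on this event.
\end{proof}

We also need a bound which holds on the whole probability space. For $\kappa=J/m\leq1$, estimate (\ref{det1}) with $T=am$ gives
\begin{equation}\label{theta}
N_\kappa(w\circ\phi_m)\leq\Theta_mN_\kappa(w),\qquad\Theta_m=14\left(1+\frac{2\overline\Delta_m}{a}\right)e^{JZ_m},
\end{equation}
where $Z_m=m^{-1}\log(1+|b_m|+e^{am}\lambda_m)$. By Section \ref{3.2},
\begin{equation}\label{z}
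0\leq Z_m\leq a+\overline\Delta_m,\qquad Z_m\rightarrow0\ \text{ in probability, uniformly in }\sigma.
\end{equation}

\section{Stationary measures on graded groups}\label{4}

In each of the two subsections below, we fix $\epsilon$, then $J$, then a large $m$. We put $\kappa=J/m$ and $N=N_\kappa$. For a nonconstant psh function $w$ with $N(w)<\infty$, we write
$$w_j=w\circ\phi_{jm},\qquad\psi_j=\phi_{(j-1)m}^{-1}\circ\phi_{jm}.$$
Given $g_1,\dots,g_{(j-1)m}$, the map $\psi_j$ has the law of $\phi_m$ under $\Prob_{\sigma_{(j-1)m}}$. Furthermore,
$$\log D(\psi_j)\leq\Lambda_j=\sum_{(j-1)m<i\leq jm}\Delta(g_i),$$
and the variables $\Lambda_j$ are independent and identically distributed. By (\ref{det2}),
\begin{equation}\label{incr}
|M_{w_j}(0)-M_{w_{j-1}}(0)|\leq56\,e^{\kappa\Lambda_j}\Lambda_j\,N(w_{j-1}).
\end{equation}

\begin{lemma}\label{value}
Suppose that $N(w_j)\rightarrow0$ and $M_{w_j}(0)\rightarrow Y$ in probability, where $Y$ is almost surely finite. Then $Y=w(\xi)$ almost surely.
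\end{lemma}

\begin{proof}
Along a subsequence, $M_{w_j}(0)\rightarrow Y$ and the sets $\phi_{jm}(B_1)$ converge to the point $\xi$ almost surely. So $Y\leq w(\xi)$ by upper semicontinuity.

Conversely, the laws of the points $\zeta_j=\phi_{jm}^{-1}(\xi)$ are tight, and
$$w(\xi)=w_j(\zeta_j)\leq M_{w_j}(0)+N(w_j)\max(1,|\zeta_j|).$$
The right side converges to $Y$ in probability.
\end{proof}

\subsection{First moment}\label{4.1}

\begin{theorem}\label{first}
Under Conditions A, B and C, every $\nu_\sigma$ vanishes on pluripolar sets.
\end{theorem}

\begin{proof}
Let $C_0=1+\log14+2A/a$. Choose $\epsilon$ with $C_0+(1-\epsilon)\log\epsilon\leq-1$, and let $J$ be given by Proposition \ref{main}. The variables $\overline\Delta_m$ are uniformly integrable, so (\ref{z}) gives $\sup_\sigma\E_\sigma Z_m\rightarrow0$. We fix $m\geq m_0$ with $J\,\E_\sigma Z_m\leq1$ for all $\sigma$. Then $\E_\sigma\log\Theta_m\leq C_0$.

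Let $w$ be a nonconstant psh function of logarithmic growth, and set
$$X_j=\log\max\left(\epsilon,\frac{N(w_j)}{N(w_{j-1})}\right).$$
By Proposition \ref{main} and (\ref{theta}), the conditional expectation of $X_j$ given $g_1,\dots,g_{(j-1)m}$ is at most $C_0+(1-\epsilon)\log\epsilon\leq-1$. By (\ref{theta}) and (\ref{z}), we also have $\log\epsilon\leq X_j\leq Y_j=C(1+\Lambda_j)$.

Choose $A'>0$ such that $\E[Y_1\mathbf 1_{\{Y_1>A'\}}]\leq1/4$. Then
$$X_j\leq\min(X_j,A')+Y_j\mathbf 1_{\{Y_j>A'\}}.$$
We apply the law of large numbers for bounded martingale differences to the first term, and the usual law of large numbers to the second. We obtain
$$\limsup_{j\rightarrow\infty}\frac1j\sum_{i\leq j}X_i\leq-\frac34\qquad\text{almost surely.}$$
So almost surely $N(w_j)\leq e^{-j/2}$ for all large $j$.

Since $\Lambda_1$ is integrable, $\Lambda_j=o(j)$ almost surely. By (\ref{incr}), $M_{w_j}(0)$ converges almost surely to a finite limit. Lemma \ref{value} shows that $w(\xi)>-\infty$ almost surely, that is, $\nu_\sigma\{w=-\infty\}=0$. Every pluripolar set is contained in a set of this form.
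\end{proof}

\subsection{Exponential moment}\label{4.2}

In this subsection we assume in addition that $\int e^{\tau\Delta}d\mu<\infty$ for some $\tau>0$. We write $\|\cdot\|_2$ for the norm of $L^2(\Prob_\sigma)$.

\begin{proposition}\label{gap}
There exist $m$, $\kappa$ and $C$ such that for all $\sigma$, all $j\geq0$ and all psh functions $w$ with $N(w)<\infty$,
\begin{equation}\label{l2}
\|N(w_j)\|_2\leq2^{-j}N(w),\qquad\|w(\xi)-M_{w_j}(0)\|_2+\|w(\xi)-I(w_j)\|_2\leq C2^{-j}N(w).
\end{equation}
\end{proposition}

\begin{proof}
For any fixed $J$ and all $m\geq16J/\tau$, estimate (\ref{z}) and Jensen's inequality give
$$\E_\sigma e^{16JZ_m}\leq e^{16Ja}\left(\int e^{\tau\Delta}d\mu\right)^{16J/\tau}.$$
So $e^{8JZ_m}$ is bounded in $L^2$, and it converges to $1$ in probability by (\ref{z}). Hence $\E_\sigma e^{8JZ_m}\leq2$ for all $\sigma$ once $m$ is large. The moments of $\overline\Delta_m$ are bounded by those of $\Delta$. By the Cauchy-Schwarz inequality, there is a constant $C_1$ independent of $J$ such that $\E_\sigma\Theta_m^4\leq C_1^2$ for all $m$ that are large depending on $J$.

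Now choose $\epsilon$ with $\epsilon^2+C_1\sqrt\epsilon\leq1/4$, and let $J$ be given by Proposition \ref{main}. We take $m$ large enough for that proposition, for the bound on $\Theta_m$, and for $2\kappa<\tau$. Then
$$\E_\sigma N(w\circ\phi_m)^2\leq\left(\epsilon^2+C_1\sqrt\epsilon\right)N(w)^2\leq\frac14N(w)^2.$$
Iterating this inequality gives the first estimate in (\ref{l2}).

The variable $e^{\kappa\Lambda_j}\Lambda_j$ is in $L^2$ and is independent of $N(w_{j-1})$. By (\ref{incr}),
$$\|M_{w_j}(0)-M_{w_{j-1}}(0)\|_2\leq C2^{-j}N(w).$$
So $M_{w_j}(0)$ converges in $L^2$ at the rate $C2^{-j}N(w)$. Its limit is $w(\xi)$ by Lemma \ref{value}. The estimate for $I(w_j)$ then follows from (\ref{mean}).
\end{proof}

\begin{theorem}\label{second}
Let $X\subset\mathbf{P}(V)$ be a projective manifold. Suppose that $z\mapsto[p(z)]$ is an isomorphism of $U$ onto a Zariski open dense subset of $X$, where $p:U\rightarrow V\setminus\{0\}$ is a polynomial map. Then for every $\sigma$ and every K\"ahler form $\omega$ on $X$ of unit volume, equation (\ref{ma}) with $\nu=\nu_\sigma$ has a H\"older continuous $\omega$-psh solution.
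\end{theorem}

\begin{proof}
We verify the hypothesis of Theorem \ref{dn}(1). Let $\omega_0$ be the Fubini-Study form which equals $\ddbar\log\|p\|$ on $U$. Since $\omega\leq C\omega_0$, it suffices to consider an $L^1$-bounded set of $\omega_0$-psh functions.

For $u$ in this set, $w=u+\log\|p\|$ is psh on $U$. It satisfies $M_w(t)\leq C(1+t)$ for $t\geq0$, and $M_w(0)\geq I(w)\geq-C$. By convexity, $N(w)\leq C$. The case $j=0$ of (\ref{l2}) gives $\|w(\xi)\|_2\leq C$. The same argument applies to $\log\|p\|$ itself, so $u$ is $\nu_\sigma$-integrable.

Let $u'$ be a second function in the set, and let $w'=u'+\log\|p\|$ and $\delta=\|u-u'\|_{L^1(X)}$. The density of $\omega_0^n$ with respect to Lebesgue measure on $U$ is a positive rational function of $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$. By the \L ojasiewicz inequality, it is at least $c(1+\|z\|)^{-C}$. Therefore
$$\int_{B_r}|w-w'|\leq Cr^C\delta\qquad\text{for }r\geq1.$$
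A graded affine map $\phi$ has constant Jacobian, and $bB_{1/D}\subset\phi(B_1)\subset B_D$ with $D=D(\phi)$. So
\begin{equation}\label{avg}
|I(w\circ\phi)-I(w'\circ\phi)|\leq CD(\phi)^C\delta.
\end{equation}

We have $\E_\sigma D(\phi_{jm})^\tau\leq(\int e^{\tau\Delta}d\mu)^{jm}$. Hence there exists $C_2$ such that the event $\{D(\phi_{jm})>e^{C_2j}\}$ has probability at most $2^{-j}$ for every $j\geq1$. On this event we use the Cauchy-Schwarz inequality and the bounds on $\|w(\xi)\|_2$ and $\|w'(\xi)\|_2$. On its complement we use (\ref{l2}) and (\ref{avg}). We obtain
$$\int|u-u'|\,d\nu_\sigma=\E_\sigma|w(\xi)-w'(\xi)|\leq C2^{-j/2}+Ce^{C_3j}\delta\qquad\text{for all }j\geq1.$$
For small $\delta>0$, we take $j$ to be the integer part of $(2C_3)^{-1}\log(1/\delta)$. The right side is then at most $C\delta^\alpha$ for some $\alpha>0$, and Theorem \ref{dn}(1) applies.
\end{proof}

\section{Flag varieties and self-affine measures}\label{5}

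\subsection{The big cell}\label{5.1}

Let $G$, $V$ and $X$ be as in the introduction. Fix a maximal compact subgroup $K\subset G$, a $K$-invariant Hermitian norm on $V$, and a unit vector $v_0$ with $[v_0]\in X$. Let $f_0=\langle\cdot,v_0\rangle$. We recall some standard structure theory.

The stabilizer $Q$ of the line $\C f_0$ is a parabolic subgroup opposite to the stabilizer of $[v_0]$. We have $Q=U\rtimes H$, where $U$ is the unipotent radical and $H$ is the subgroup of $Q$ fixing $[v_0]$. The map $p(z)=zv_0$ is a closed polynomial embedding of $U$ in $V$, and $z\mapsto[p(z)]$ identifies $U$ with $X\setminus\{f_0=0\}$.

There is a one-parameter subgroup $\delta:\C^*\rightarrow H$ which is central in $H$, maps the unit circle into $K$, and has positive weights on the Lie algebra of $U$. Conjugation by $\delta$ makes $U$ a graded group. An element $q=bh\in Q$, with $b\in U$ and $h\in H$, acts on the cell $U$ by the graded affine map
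$$z\mapsto b\cdot Lz,\qquad Lz=hzh^{-1}.$$

\begin{lemma}\label{cell}
There exists $C>0$ such that for all $q\in Q$,
$$\|L\|\leq C\,\frac{\|\wedge^2q\|}{\|f_0\circ q\|^2},\qquad\log D(q)\leq C(1+\log\|q\|).$$
\end{lemma}

\begin{proof}
Write $hv_0=\chi v_0$. Then $f_0\circ q=\chi f_0$, so $|\chi|=\|f_0\circ q\|$. The map $t\mapsto\delta(t)q\delta(t)^{-1}$ extends holomorphically to $t=0$ with value $h$, and $\delta(t)$ is unitary for $|t|=1$. By the maximum principle, $\|\wedge^2h\|\leq\|\wedge^2q\|$.

For $z$ in the Lie algebra of $U$, we have
$$h(v_0\wedge zv_0)=\chi^2\,v_0\wedge(Lz)v_0,$$
and the linear map $z\mapsto v_0\wedge zv_0$ is injective. This proves the first inequality.

Since $\det q=1$ on $V$, we have $|\chi|^{-1}\leq\|q^{-1}\|\leq\|q\|^{\dim V}$. Applying the first inequality to $q$ and $q^{-1}$, we bound $\lambda$ and $\lambda^-$ by a constant times a power of $\|q\|$. Finally, $p(b)=qv_0/\chi$, and the coordinates of $b$ are polynomials in $p(b)$ because $p$ is a closed embedding. So $|b|$ satisfies a bound of the same kind.
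\end{proof}

\subsection{Proofs of the main results}\label{5.2}

\noindent{\bf Proof of Theorems A.1 and A.2.}
We take $\Sigma=K$. By the Iwasawa decomposition, for $k\in K$ and $g\in G$ we can write
$$kg=q(k,g)\,k',$$
where $q(k,g)\in Q$ and $k'\in K$ depend continuously on $(k,g)$. The new state is $k'$, and $\phi(k,g)$ is the action of $q(k,g)$ on $U$. If $k_m$ denotes the state after $m$ steps, then $\phi_m$ is the action of $kS_mk_m^{-1}$.

Since $\|q(k,g)\|=\|g\|$, Lemma \ref{cell} gives Condition A with $\Delta(g)=C(1+\log\|g\|)$. Under the hypothesis of Theorem A.2, this $\Delta$ has an exponential moment.

Lemma \ref{cell} also gives
$$\|L_m\|\leq C\,\frac{\|\wedge^2S_m\|}{\|(f_0\circ k)\circ S_m\|^2}.$$
By Theorem \ref{rmp} and (\ref{sandwich}), Condition B holds for any $a>0$ with $2a<(\gamma_1-\gamma_2)/d$.

Let $\nu_k=k_*\nu$. Since $\nu$ vanishes on hyperplanes, each $\nu_k$ is a probability measure on $U$, and the family is weakly continuous on $U$. By stationarity,
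$$k_*\nu=\int(kg)_*\nu\,d\mu(g)=\int q(k,g)_*\nu_{k'}\,d\mu(g).$$
No $\nu_k$ is carried by an algebraic hypersurface of $U$, because the support of $\nu$ is Zariski dense in $X$. So Condition C holds.

Theorems A.1 and A.2 now follow from Theorems \ref{first} and \ref{second}, with $k$ equal to the identity. \qed

\medskip
\noindent{\bf Proof of Corollary A.3.}
Let $\omega_0=\ddbar\log\|v\|$ on $X$. The function $u=q^{-1}\log(|P|/\max_X|P|)$ is $\omega_0$-psh and $\sup_Xu=0$. We apply Theorem A.2 and Theorem \ref{dn}(2) to the multiple of $\omega_0$ of unit volume. This gives $\int e^{-\alpha u}d\nu\leq C$, with $C$ and $\alpha$ independent of $P$ and $q$. Chebyshev's inequality then gives $\nu\{u\leq\log\epsilon\}\leq C\epsilon^\alpha$. \qed

\medskip
\noindent{\bf Proof of Theorem B.1.}
We take $U=\C^n$ with $d=1$, and let $\Sigma$ be a point. Condition A holds by assumption. By the Furstenberg-Kesten theorem, $m^{-1}\log\lambda_m$ converges almost surely to the top Lyapunov exponent. This exponent is negative, so Condition B holds. If $\nu$ is not carried by an algebraic hypersurface, then Condition C holds. We conclude by Theorems \ref{first} and \ref{second}, with $p(z)=(1,z)$. \qed

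\medskip
The K\"ahler-Ricci flow provides a canonical smoothing of these measures.

\begin{corollary}
Let $\varphi$ be the solution given by Theorem A.2. There exist $T>0$ and a smooth solution $\omega(t)$ of $\partial_t\omega=-Ric(\omega)$ on $(0,T)\times X$ whose potentials converge uniformly to $\varphi$ as $t\rightarrow0$. In particular, $\omega(t)^n$ converges weakly to $\nu$.
\end{corollary}

\begin{proof}
The smoothing estimates of Song and Tian \cite[Section 3.1]{ST} extend to continuous initial potentials (see \cite{GZ2}). They give a smooth flow for $t>0$ which attains $\varphi$ uniformly. The Monge-Amp\`ere operator is continuous under uniform convergence of potentials.
\end{proof}

\section{Examples and conjectures}\label{6}

\subsection{Examples}

Algebraic hypersurfaces cannot be replaced by hyperplanes in Theorem B.1. The contractions
$$(x,y)\mapsto\left(\frac x2,\frac y4\right),\qquad(x,y)\mapsto\left(\frac{x+1}2,\frac{y+2x+1}4\right)$$
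of $\C^2$ preserve the parabola $y=x^2$. Their attractor is an arc of this parabola, which is pluripolar and lies in no line.

A first moment is not enough for H\"older continuity. On $\C$, let $\mu$ give mass $1/2$ to $z\mapsto(z+1)/2$ and mass $cj^{-3}$ to $z\mapsto e^{-j}z$ for each $j\geq1$. Then $\log D$ is integrable, and $\nu$ has infinite support contained in $[0,1]$. So $\nu$ vanishes on polar sets by Theorem B.1. However, $\nu([0,e^{-j}])\geq cj^{-3}$, and therefore $\nu$ has no H\"older continuous potential.

\subsection{Conjectures}

Our proof uses proximality to obtain contraction in every direction of the big cell. We expect that it can be dropped.

\begin{conjecture}
Let $\mu$ have an exponential moment and generate a Zariski dense subsemigroup of the complex group $G$. Then every stationary measure on a flag variety of $G$ is the Monge-Amp\`ere measure of a H\"older continuous potential.
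\end{conjecture}

The affine structure is used in Lemma \ref{det}, where we need $w\circ\phi$ on balls of very large radius. It is natural to ask whether Theorem B.1 has a nonlinear version.

\begin{conjecture}
Consider a finite system of injective holomorphic contractions of a ball in $\C^n$ into a relatively compact subset, chosen with fixed positive probabilities. If the stationary measure vanishes on every locally closed analytic hypersurface, then it is the Monge-Amp\`ere measure of a H\"older continuous potential.
\end{conjecture}

\end{document}
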